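\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Birational approximation of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
Let $f$ be a diffeomorphism between the real loci of two smooth
projective stably rational varieties. We show that, after
multiplication by a cube, $f$ is a limit of birational maps if and
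only if $f$ and $f^{-1}$ are homotopic to regular maps. For
isotopies of a rational variety a cube of dimension three is enough.
\end{abstract}

\maketitle

\section*{Introduction}

Take a smooth projective rational variety $X$ over $\R$. A
birational self-map that is defined, together with its inverse, at
all real points gives a diffeomorphism of $X(\R)$. One would like to
know which diffeomorphisms are limits of birational maps. For
$\P^1$ only the M\"obius transformations are. For surfaces
Koll\'ar and Mangolte proved that all of them are, \cite{KM}, and
Biswas and Huisman proved that rational surfaces with diffeomorphic
real loci are birationally diffeomorphic, \cite{BH}. Both proofs
rest on the classification of surfaces. In higher dimension the
results we know of concern special varieties, such as spheres,
\cite{Lu}, and suspensions, \cite{KuM}.

More is known if one gives up birationality. A smooth map to a smooth
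rational variety is a limit of regular maps as soon as it is
homotopic to one. Bochnak and Kucharz proved a statement of this kind
for homogeneous targets, \cite{BK}, and the rational case is due to
Banecki, \cite{Ba1,Ba2}. These results give no control on the degree
of the approximating maps over $\C$.

Here we solve the stable form of the birational problem, in every
dimension and for all stably rational varieties. We call $f$
\emph{$m$-approximable} if its product with the identity of
$[-1,1]^m$ is a limit of birational maps, see Definition
\ref{def:approx}.

\begin{Th}\label{th:main}
Let $X$ and $Y$ be smooth quasi-projective stably rational varieties
over $\R$. Let $K\subset X(\R)$ be compact, and let $f$ be a
diffeomorphism from a neighbourhood of $K$ onto an open subset of
$Y(\R)$. The following are equivalent.
\begin{itemize}
\item[(i)] The maps $f:K\to Y(\R)$ and $f^{-1}:f(K)\to X(\R)$ are
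homotopic to regular maps.
\item[(ii)] The map $f$ is $m$-approximable near $K$ for some $m$.
\end{itemize}
The integer $m$ can be chosen to depend only on $X$ and $Y$.
\end{Th}

Condition (i) can fail already for a self-map of a rational
threefold, see Section \ref{sec:example}. For isotopies the number of
extra variables does not even depend on the dimension.

\begin{Th}\label{th:isotopy}
Let $X$ be a smooth quasi-projective rational variety over $\R$ and
$K\subset X(\R)$ a compact set. Let $f_t$, $t\in[0,1]$, be a smooth
isotopy of open embeddings of a neighbourhood of $K$ in $X(\R)$, with
$f_0$ the inclusion. Then $f_1$ is $3$-approximable near $K$.
\end{Th}

For Theorem \ref{th:main} we look at a neighbourhood of the graph of
$f$ in $X\times Y$, and we turn each of its two projections into a
vector bundle. This calls for rational charts that vary regularly
with their centre. Gromov asked whether every point of a smooth
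rational variety has a neighbourhood isomorphic to an open subset of
affine space, \cite{Gr}, and Banecki proved that this is stably true
over $\C$, \cite{Ba3}. We show that these charts can be assembled
into a single birational exponential map.

\begin{Th}\label{th:diag}
Let $X$ be a smooth affine stably rational variety over $k=\R$ or
$\C$. There are an affine open set $X_0\supset X(k)$, an integer $r$
and a vector bundle $E$ on $X_0$ with the following property. A
Zariski neighbourhood of the zero section of $E$ is isomorphic, over
$X_0$, to an open subset of $X_0\times X\times\A^r$, and the zero
section corresponds to $x\mapsto(x,x,0)$.
\end{Th}

Restriction to one fibre shows that stable rationality is necessary
here. We record three consequences.

\begin{Co}\label{co}
{\rm (a)} In Theorem \ref{th:main}, if $K=X(\R)$ and $f(K)=Y(\R)$,
then {\rm (ii)} depends only on the homotopy class of $f$.

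{\rm (b)} Let $X$ be as in Theorem \ref{th:main}, and let
$K\subset X(\R)$ be a compact set whose inclusion is null-homotopic.
For large $m$ the set $K\times0$ has a Zariski neighbourhood in
$X\times\A^m$ isomorphic to an open subset of affine space.

{\rm (c)} Let $X\subset\A^N_\C$ be smooth and closed. Then, for some
$m$, a Zariski neighbourhood of $X$ in $\A^{N+m}$ is isomorphic,
relative to $X$, to a neighbourhood of the zero section of a vector
bundle if and only if $X$ is stably rational and is a retract of a
Zariski open subset of $\A^N$.
\end{Co}

The stable formulation is ours. We do not settle the original problem,
which is the case $m=0$, and we have no bound in terms of the
dimension for the integer $m$ of Theorem \ref{th:main}.

\section{Notation and preliminaries}

The ground field $k$ is $\R$ or $\C$. Varieties are integral, and
rationality is meant over $k$. The real points of a quasi-projective
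real variety lie in an affine open subset, so we may always take $X$
and $Y$ affine.

\begin{definition}\label{def:approx}
Let $K\subset X(\R)$ be compact. A map $K\to Y(\R)$ is \emph{regular}
if it is the restriction of a rational map defined at every point of
$K$. A diffeomorphism $f$ from a neighbourhood of $K$ onto an open
subset of $Y(\R)$ is \emph{$m$-approximable near $K$} if there are a
compact neighbourhood $K'$ of $K$ and birational maps
$$\Psi_j:X\times\A^m\rat Y\times\A^m,$$
defined on $K'\times[-1,1]^m$, that converge there to $f\times\id$,
uniformly with all derivatives.
\end{definition}

\begin{remark}\label{rem}
We use three standard facts.

(a) If a birational map of smooth varieties is defined and \'etale at
a point, then it is a local isomorphism there.

(b) Let $B$ be affine and let $R$ be a rational function on
$B\times\A^m$ defined along $B\times0$. Then $R=P/Q$ with
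$P,Q\in k[B][t_1,\dots,t_m]$ and $Q(0)=1$. Indeed the ideal of
denominators of $R$ and the ideal $(t_1,\dots,t_m)$ are comaximal.

(c) Let $\Sigma\subset\A^N$ be a closed subscheme of codimension at
least $2$ through the origin, with $\dim T_0\Sigma<N$. A general line
through $0$ meets the projective closure of $\Sigma$ only in the
reduced point $0$. The projection along this line is therefore finite
on $\Sigma$, and $\O_{\A^{N-1},0}\to\O_{\Sigma,0}$ is surjective by
Nakayama's lemma. In particular, near a $k$-point, a smooth variety
is isomorphic to a hypersurface.
\end{remark}

Over an algebraically closed field the next statement is the theorem
of Mella and Polastri, \cite{MP}. We need it over $\R$. As in their
proof, we exchange one coordinate at a time.

\begin{lemma}\label{le:cremona}
Let $Z$ be a variety of dimension $n$, and let
$\alpha,\beta:Z\rat\A^N$ be birational onto their images, with
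$N\geq n+2$. Then $\beta=\Phi\circ\alpha$ for a birational self-map
$\Phi$ of $\A^N$ that is a local isomorphism at the generic point of
$\alpha(Z)$.
\end{lemma}

\begin{proof}
View $\alpha$ and $\beta$ as $N$-tuples generating $k(Z)$. If the
entries other than the $i$-th generate $k(Z)$, then a map
$x_i\mapsto x_i+R(x_1,\dots,\widehat{x_i},\dots,x_N)$ replaces the
$i$-th entry by any given element of $k(Z)$. This map is a local
isomorphism at the generic point of the image.

Call an $(n+1)$-tuple \emph{good} if it generates $k(Z)$ and any $n$
of its entries are algebraically independent. Let $u_1,\dots,u_n$ be
a transcendence basis, and let $L$ be a finite dimensional vector
space that generates the field $k(Z)$. Then $(u_1,\dots,u_n,c)$ is
good for general $c\in L$, because $c$ only has to avoid finitely
many proper subfields. After linear changes of coordinates we may
thus assume that the first $n+1$ entries of $\alpha$, and those of
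$\beta$, are good.

Write a general $c_1\in L$ in place $n+2$ and exchange it with the
first entry. The first $n+1$ entries are still good. Do the same with
the places $2,\dots,n+1$, using the same general elements for both
tuples. In this way both are carried to
$(c_1,\dots,c_{n+1},0,\dots,0)$.
\end{proof}

The complex case of the following lemma is Banecki's result,
\cite{Ba3}, and we claim no novelty for it. Its last step is the
monoid argument used for blow-ups in \cite{Gr,BB}.

\begin{lemma}\label{le:chart}
Let $X$ be smooth, and assume that $X\times\A^m$ is rational, with
$m\geq2$. Then every $k$-point of $X\times\A^m$ has a neighbourhood
isomorphic to an open subset of affine space.
\end{lemma}

\begin{proof}
By translation it is enough to treat a point $(x,0)$. We may assume
that $X$ is open in an irreducible hypersurface
$(F(y)=0)\subset\A^{n+1}$, and that $x$ is the origin.

Take a birational map $\psi:X\times\A^m\rat\A^{n+1}\times\A^{m-1}$.
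We use coordinates $(p,t)$ on the source and $(y,z)$ on the target.
After a translation in $t$, the map $\psi$ is a local isomorphism at
the generic point of $X\times0$. By Lemma \ref{le:cremona} we may
also assume that $\psi(p,0)=(p,0)$. Put
$(f_1,\dots,f_m)=(F,z_1,\dots,z_{m-1})$. After a $k(X)$-linear change
of the variables $t$ we have $\psi^*f_j=t_j+O(t^2)$.

Write the $\psi^*y_i$ and $\psi^*f_j$ as quotients $P/Q$ with
$P,Q\in k(X)[t]$ and $Q(0)=1$. Choose a polynomial $G(y)$ with
$G(0)=0$, such that $g=G|_X$ is nonzero and clears the denominators
of all the coefficients. Substituting $t=g^2u$ we get
$$\psi^*y_i=y_i(p)+gR_i,\qquad \psi^*G=g(1+R),\qquad
\psi^*f_j=g^2(u_j+S_j).$$
Here $R_i,R\in(u)$ and $S_j\in(u)^2$, in the local ring at $(x,0)$
for the coordinates $(p,u)$. So the functions $y_i$ and $v_j=f_j/G^2$
give a birational map from $X\times\A^m$ to
$$W\times\A^{m-1},\qquad W=(F(y)=G(y)^2v_1)\subset\A^{n+2}.$$
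This map is defined and \'etale at $(x,0)$, and sends it to the
origin. It remains to find a chart of $W$ at the origin.

The variety $W$ is open in the blow-up of $\A^{n+1}$ along the ideal
$I=(F,G^2)$, which has height two. Choose general linear coordinates
$y=(y',y_{n+1})$. By Remark \ref{rem}(c) the stalk $I_0$ contains an
element $w=y_{n+1}-b(y')$ with $b\in\O_{\A^n,0}$. As $dw\neq0$, this
is a minimal generator. Hence $I_0=(w,c)$, and we can take
$c\in\O_{\A^n,0}$. Write $c=\lambda F+\mu G^2$. Differentiating with
respect to $y_{n+1}$ at $0$ gives $\lambda(0)=0$. Since $c$ is a
minimal generator, $\mu(0)\neq0$. So $c=(\lambda v_1+\mu)G^2$
generates $I\O_W$ at the origin of $W$. This point therefore lies in
the chart of the blow-up with coordinates $(y',w/c)$, which is open
in $\A^{n+1}$.
\end{proof}

\section{The diagonal}

In this section neighbourhoods are Zariski neighbourhoods, and $B$ is
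a smooth affine variety.

\begin{definition}
A \emph{germ over $B$} is an affine variety $W$ with a smooth
morphism $\pi:W\to B$ and a section $e$. We write $W\simeq W'$ if
there is an isomorphism over $B$ between neighbourhoods of the
sections that respects the sections. A vector bundle is a germ, with
its zero section. We say that $W$ is \emph{stably linear} if
$W\times\A^r\simeq E$ for some $r$ and some vector bundle $E$ on $B$.
\end{definition}

Every neighbourhood of the section contains a principal one, so we
may shrink $W$ freely.

\begin{lemma}\label{le:bundle}
Let $G$ be a vector bundle on a germ $W$, and regard its total space
as a germ over $B$. Then $G\simeq W\times_Be^*G$. Moreover $G$ is
stably linear if and only if $W$ is.
\end{lemma}

\begin{proof}
As $W$ is affine, the identity of $e^*G$ extends to a homomorphism
$G\to\pi^*e^*G$, and this is invertible near the section. Stable
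linearity is preserved by fibre product with a vector bundle on $B$.
Apply this to $e^*G$ for one implication. For the other, apply it to
a bundle $E'$ such that $e^*G\oplus E'$ is trivial.
\end{proof}

Let $f\in k[B]$ be nonzero. Let $\zeta$ be a section of $W$ over the
closed subscheme $(f=0)$, and let $I_\zeta\subset k[W]$ be the ideal
of its image. The \emph{dilatation} of $W$ along $\zeta$ is
$\Spec k[W][I_\zeta/f]$. Its formation commutes with restriction to
open subsets of $W$. The dilatation of $W\times\A^r$ along
$(\zeta,0)$ is the product of that of $W$ with $\A^r$. If $W$ is a
vector bundle, then $\zeta$ extends to a section $\tilde\zeta$ over
$B$, and $v\mapsto\tilde\zeta+fv$ identifies $W$ with its dilatation.

When $\zeta$ is the restriction of $e$ we write $W^f$ for the
dilatation. Let $t_1,\dots,t_n$ be relative \'etale coordinates that
generate the ideal $I$ of $e(B)$ on an open set. Over this set $W^f$
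is given by the equations $t_i=fu_i$. Thus $W^f$ is a germ over $B$,
with section $u=0$.

\begin{lemma}\label{le:dilate}
If $W$ is stably linear over $B_f$, then $W^{f^a}$ is stably linear
over $B$ for all large $a$.
\end{lemma}

\begin{proof}
We may replace $W$ by $W\times\A^r$. Let $N$ be the normal bundle of
the section. We then have a birational map $\varphi:N\rat W$ over $B$
that is an isomorphism of germs over $B_f$. We may assume that its
derivative along the zero section is the identity.

Cover $B$ by finitely many affine open sets $B'$, on each of which
some $t_1,\dots,t_n\in I$ give a basis of $I/I^2$. Let
$v_1,\dots,v_n$ be the corresponding coordinates on $N$. Let $y$ run
through a finite set of generators of $k[W]$ that contains the $t_i$.
By Remark \ref{rem}(b) we have $\varphi^*y=P/Q$, with
$P,Q\in k[B']_f[v]$, $Q(0)=1$ and $P(0)=e^*y$. For $y=t_i$ we have
$P=v_i+O(v^2)$.

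Put $\varphi_a(v)=\varphi(f^av)$. For large $a$ the functions
$\varphi_a^*y$ and $f^{-a}\varphi_a^*t_i=v_i+O(v^2)$ are regular
along $B'\times0$. So $\varphi_a$ gives a birational map
$N\rat W^{f^a}$ that is defined and \'etale along the whole zero
section, and maps it to the section of $W^{f^a}$. We conclude by
Remark \ref{rem}(a).
\end{proof}

Let now $V$ be a smooth affine variety. Let $D$ be $V\times V$,
regarded as a germ over $V$ by means of the first projection and the
diagonal. For $h\in k[V]$ the variety $D^h$ has two projections $p$
and $p'$ to $V$. The function $h(p')/h(p)$ is regular on $D^h$ and is
equal to $1$ on the section. Near the section, therefore, it makes no
difference whether we divide the ideal of the diagonal by $h(p)$ or
by $h(p')$. This symmetry is what allows us to patch.

\begin{lemma}\label{le:patch}
Let $f,g\in k[V]$ be nonzero and generate the unit ideal. If $D^f$
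and $D^g$ are stably linear, then so is $D$.
\end{lemma}

\begin{proof}
Let $W=D^f\times_VD^g$, formed with the second projection of $D^f$
and the first projection of $D^g$. It is birational to $V^3$, whose
points we write as $(p,p',p'')$. By means of $p$ it is a germ over
$V$. We compute this germ in two ways.

First, $W\to D^f$ is the pull-back of $D^g\to V$ along $p'$. Hence,
for some $r$, the germ $W\times\A^r$ is isomorphic to a vector bundle
on $D^f$. By Lemma \ref{le:bundle} the germ $W$ is stably linear.

Second, we project to $(p,p'')$. Let $B$ be an affine neighbourhood
of the diagonal $\Delta\subset V\times V$ on which $f(p)$ and
$g(p'')$ have no common zero. Let $P\to B$ be the pull-back of
$D^f\to V$ along $p$. It is a stably linear germ over $B$, say
\begin{equation}\label{eq:lin}
P\times\A^s\simeq G
\end{equation}
with $G$ a vector bundle on $B$. Let $\Gamma\subset B$ be the closed
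subscheme $(g(p'')=0)$. Where $f(p)\neq0$ we have $P=B\times V$. So
the equation $p'=p''$ defines a section $\zeta$ of $P$ over $\Gamma$.
By the symmetry noted above, $W$ coincides near its section with the
dilatation of $P$ along $\zeta$.

Over $\Gamma\cap\Delta$ the section $\zeta$ agrees with the section
$p'=p$ of $P$. After shrinking $B$ around $\Delta$, the image of
$(\zeta,0)$ therefore lies in the open set where the isomorphism
\eqref{eq:lin} holds. Thus, near its section, $W\times\A^s$ is the
dilatation of $G$ along a section over $\Gamma$, and this dilatation
is isomorphic to $G$ over $B$. The section of $W\times\A^s$ becomes a
section of $G$ over $\Delta$. Extend it to $B$ and subtract it. We
obtain $W\times\A^s\simeq G$ as germs over $V$.

Hence $G$ is stably linear over $V$. It is a vector bundle on the
germ $B\simeq D$, so $D$ is stably linear by Lemma \ref{le:bundle}.
\end{proof}

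\begin{proof}[Proof of Theorem \ref{th:diag}]
Choose $m\geq2$ such that $V=X\times\A^m$ is rational. We follow the
pattern of Quillen's patching theorem, \cite{Qu}. Let $J$ consist of
$0$ and of all $f\in k[V]$ such that $D$ is stably linear over $V_f$.
It is closed under multiplication by $k[V]$.

Let $f,g\in J$, with $f$, $g$ and $h=f+g$ nonzero. The restriction of
$D$ to $V_h$ is isomorphic to the germ $V_h\times V_h$, and $f^a,g^a$
generate the unit ideal of $k[V_h]$. Lemmas \ref{le:dilate} and
\ref{le:patch}, applied to $V_h$, give $h\in J$. So $J$ is an ideal.

If $V_f$ is open in an affine space, then $(p,p')\mapsto(p,p'-p)$
shows that $f\in J$. By Lemma \ref{le:chart} the ideal $J$ has no
zero in $V(k)$. It therefore contains an element $f$ with no zero in
$V(k)$. Over $\C$ take $f=1$, and over $\R$ take the sum of the
squares of a set of generators. Put $X_0=(X\times0)\cap V_f$. The
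restriction of $D$ to $X_0$ is $X_0\times X\times\A^m$, and it is
stably linear.
\end{proof}

\section{The approximation}

Let $X$ and $Y$ be as in Theorem \ref{th:main}. We replace them by
the open sets of Theorem \ref{th:diag}, and we use the same $r$ for
both. We get vector bundles $E$ on $X$ and $F$ on $Y$, and families
of birational maps
$$\exp_x:E_x\rat X\times\A^r,\qquad\exp_y:F_y\rat Y\times\A^r.$$
Their inverses are denoted by $\log_x$ and $\log_y$. We realize $E$
and $F$ as direct summands of trivial bundles of the same rank $N$.
Let $Q(y)$ be a projector onto $F_y$ with entries in $\R[Y]$, and put
$F'_y=\ker Q(y)$.

The next lemma is known, \cite{BK,Ba1,Ba2}. We include the short
proof, which is Gromov's spray argument.

\begin{lemma}\label{le:regular}
Let $\varphi$ be a smooth map from a neighbourhood of a compact set
$K\subset X(\R)$ to $Y(\R)$. If $\varphi|_K$ is homotopic to a
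regular map, then $\varphi$ is a limit of regular maps, uniformly on
$K$ with all derivatives.
\end{lemma}

\begin{proof}
Let $L$ be a compact neighbourhood of the image of the homotopy.
There is an $\varepsilon>0$ such that $\log$ is a local isomorphism
at $(y,y',0)$ whenever $y\in L$ and $|y'-y|<\varepsilon$. Let
$a:K\to L$ be regular, and let $\psi:K\to Y(\R)$ be continuous with
$|\psi-a|<\varepsilon$. Approximate $\xi=\log_a(\psi,0)$ by
polynomial maps $\xi_j$ with values in $\R^N$. Then the regular maps
$\pr_Y\exp_a(Q(a)\xi_j)$ converge to $\psi$. If $\psi$ is smooth near
$K$, then so is $\xi$, and we can make all derivatives converge.
Finitely many such steps along the homotopy prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (ii), and let $\Psi$ be a close approximation of $f\times\id$.
Then $\Psi$ is \'etale on $K'\times[-1,1]^m$, and the image of this
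set contains $f(K)\times0$. By Remark \ref{rem}(a) the map
$\Psi^{-1}$ is defined on $f(K)\times0$. The regular maps
$\pr_Y\Psi(\cdot,0)$ and $\pr_X\Psi^{-1}(\cdot,0)$ are close to $f$
and $f^{-1}$, and hence homotopic to them.

Assume (i). Since the targets are manifolds, the two homotopies
extend to neighbourhoods. By Lemma \ref{le:regular} we can choose
compact neighbourhoods $K'$ of $K$ and $L$ of $f(K')$ such that $f$
is a limit of regular maps on $K'$, and $f^{-1}$ is a limit of
regular maps on $L$.

Given maps $a$ from $X$ to $Y$ and $b$ from $Y$ to $X$, we define
$\Phi_{a,b}(x,t)=(y,u,v)$, for $(x,t)\in X\times\A^N$, by
\begin{align*}
(y,w)&=\exp_{a(x)}\bigl(Q(a(x))t\bigr)\in Y\times\A^r,\\
v&=(1-Q(y))(1-Q(a(x)))t\in F'_y,\\
u&=\log_{b(y)}(x,w)\in E_{b(y)}.
\end{align*}
This is the composition
$$X\times\A^N=a^*F\oplus a^*F'\ \rat\ X\times F'\times\A^r\ \rat\
b^*E\oplus F',$$
where the last term is a vector bundle over $Y$. Suppose that $a$ and
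$b$ are rational maps. The first arrow consists of the pull-back of
$\exp$ along $a$ and of a linear map $F'_{a(x)}\to F'_y$, which is
the identity when $y=a(x)$. The second arrow is given by the
pull-back of $\log$ along $b$. So both arrows are birational.

The same formulas make sense for the smooth maps $a=f$ and
$b=f^{-1}$. The same description shows that $\Phi_{f,f^{-1}}$ is a
local diffeomorphism near $K'\times0$. It sends $(x,0)$ to
$(f(x),0,0)$. Hence the derivative of $(u,v)$ with respect to $t$ at
$t=0$ is an isomorphism
$$\lambda(x):\R^N\to E_x\oplus F'_{f(x)}\subset\R^{2N}.$$
Let $C_0(y)$ be the smooth $N\times2N$ matrix defined by
$C_0(f(x))=(\lambda^T\lambda)^{-1}\lambda^T$, and put
$$\Psi_0(x,t)=\bigl(y,\,C_0(y)(u,v)\bigr),\qquad
(y,u,v)=\Phi_{f,f^{-1}}(x,t).$$
Then $\Psi_0(x,t)=(f(x)+O(t),\,t+O(t^2))$. Let $\sigma_\delta$ be
multiplication by $\delta$ on the factor $\A^N$. As $\delta\to0$, the
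maps $\sigma_\delta^{-1}\Psi_0\sigma_\delta$ converge to $f\times\id$
on $K'\times[-1,1]^N$, with all derivatives.

Fix a small $\delta$. On $K'\times[-\delta,\delta]^N$ the point $y$
stays in the interior of $L$, and the formulas use $\exp$ and $\log$
only on compact subsets of their domains. Now replace $f$ and
$f^{-1}$ by close regular maps $a$ and $b$, and replace $C_0$ by a
close matrix $C$ with entries in $\R[Y]$. We get a rational map
$$\Psi:X\times\A^N\rat Y\times\A^N.$$
It is defined on $K'\times[-\delta,\delta]^N$, and there it is as
close to $\Psi_0$ as we wish. The matrix $C(y)$ maps
$E_{b(y)}\oplus F'_y$ isomorphically onto $\R^N$ for $y\in f(K')$. So
$C$ gives a birational map $b^*E\oplus F'\rat Y\times\A^N$, and
$\Psi$ is birational. The maps $\sigma_\delta^{-1}\Psi\sigma_\delta$
prove (ii), with $m=N$.
\end{proof}

For Theorem \ref{th:isotopy} we work with vector fields, in the
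manner of Anders\'en--Lempert theory, \cite{AL,FR}. Two of the extra
variables provide charts. The third one extends the translations of a
chart across its boundary.

\begin{proof}[Proof of Theorem \ref{th:isotopy}]
Put $V=X\times\A^2$, and write $(p,w)$ for a point of $V\times\A^1$.
Call a vector field on $V\times\A^1$ \emph{admissible} if it is the
derivative at $\tau=0$ of a rational map
$$\Theta:\A^1\times(V\times\A^1)\rat V\times\A^1,\qquad
(\tau,q)\mapsto\Theta_\tau(q),$$
that is defined along all of $\tau=0$, with $\Theta_0=\id$ and
$\Theta_\tau$ birational for small $\tau$. By composing such maps we
see that the admissible fields form a real vector space. This space
is stable under the automorphisms of $V\times\A^1$. M\"obius
transformations in $w$ show that it contains
\begin{equation}\label{eq:moeb}
h\,\partial_w,\quad hw\,\partial_w,\quad hw^2\partial_w,
\qquad h\in\R[V].
\end{equation}

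Let $V_g$ be a principal open set that is open in an affine space,
with coordinates $z_j$. Let $T_s$ be the translation by $s$ in the
direction $z_j$, and put
$$\Theta_\tau(p,w)=\Bigl(p',\ w\,\frac{g(p)^a}{g(p')^a}\Bigr),
\qquad p'=T_{\tau g(p)^aw}(p).$$
In terms of the coordinate $c=g^aw$ this is
$(p,c)\mapsto(T_{\tau c}(p),c)$, so it is birational. Apply Remark
\ref{rem}(b) over $V_g$ to the functions $y(T_s(p))$, where $y$ runs
through a finite set of generators of $\R[V]$. For large $a$ we find
$y(p')=y(p)+\tau g(p)R_y$, with $R_y$ regular along $\tau=0$. Hence
$g(p')/g(p)$ is regular and equal to $1$ along $\tau=0$. So $\Theta$
is defined there, and $\Theta_0=\id$.

For large $a$ the field $\eta=g^a\partial/\partial z_j$ and the
function $\eta(g)/g$ are regular on $V$. The derivative of $\Theta$
at $\tau=0$ is
$$w\eta-a\,\frac{\eta(g)}g\,w^2\partial_w.$$
By \eqref{eq:moeb} the field $w\eta$ is admissible. Its pull-back
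under the automorphism $(p,w)\mapsto(p,w+h(p))$ is
$(w+h)(\eta-\eta(h)\partial_w)$. Subtracting $w\eta$ and using
\eqref{eq:moeb} again, we see that $h\eta$ is admissible for every
$h\in\R[V]$.

By Lemma \ref{le:chart} the fields $\eta$ span the tangent space at
every point of $V(\R)$. By the Weierstrass theorem, every smooth
vector field on $V(\R)$, regarded as a field on $V(\R)\times\R$, is
then a limit of admissible ones, with all derivatives on compact
sets.

Near $K\times[-1,1]^2$ the isotopy $f_t\times\id$ is the flow of a
compactly supported time-dependent field on $V(\R)$. Freeze the time
on short intervals and approximate the resulting fields. This shows
that $f_1\times\id$ is a limit, near $K\times[-1,1]^3$, of finite
compositions of flows of admissible fields. Finally, on a compact set
where it exists, the flow at time $\tau$ of an admissible field is
the limit of the birational maps $(\Theta_{\tau/l})^l$, with all
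derivatives. This is the convergence of Euler's method.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
Homotopic diffeomorphisms have homotopic inverses. This gives (a).

For (b) embed $X$, of dimension $n$, in $\A^l$. The inclusion of a
small neighbourhood $U$ of $K$ in $X(\R)$ is null-homotopic, so the
normal bundle is trivial on $U$. A tubular neighbourhood gives an
open embedding $f:U\times\R^{l-n}\to\R^l$. Both $f$ and $f^{-1}$ are
homotopic to constant maps. By Theorem \ref{th:main} and Remark
\ref{rem}(a), some birational map from $X\times\A^m$ to affine space
is a local isomorphism along $K\times0$. It is an open immersion on
the open set where it is a local isomorphism.

In (c) the two conditions are clearly necessary. Conversely, let
$\rho:U\to X$ be a retraction, with $U\subset\A^N$ affine. Pulling
back Theorem \ref{th:diag} along $\rho$ gives
$\rho^*E\simeq U\times X\times\A^r$ as germs over $U$. Choose $E'$
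such that $E\oplus E'$ is trivial of rank $m$, and take the fibre
product with $\rho^*E'$. This identifies a neighbourhood of
$X\times0$ in $U\times\A^m$ with a neighbourhood of $X$ in a vector
bundle $G$ on $U\times X\times\A^r$. Here $X$ is embedded in the zero
section by $x\mapsto(x,x,0)$. As a germ over $X$, the variety
$U\times X\times\A^r$ is isomorphic to $X\times\A^{N+r}$, by
$(q,x,w)\mapsto(x,q-x,w)$. By Lemma \ref{le:bundle} the germ $G$ is
isomorphic to a vector bundle on $X$.
\end{proof}

\section{Non-approximable diffeomorphisms}\label{sec:example}

By \cite{KM,BH}, condition (i) of Theorem \ref{th:main} holds for
every diffeomorphism between the real loci of smooth projective
rational surfaces. The classical obstruction given by algebraic
cohomology classes shows that it cannot be dropped in higher
dimension.

Let $C\subset\P^3$ be a smooth plane quartic whose real locus
consists of two ovals $O_1$ and $O_2$, each outside the other. A
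small perturbation of two disjoint circles will do. Let $C'$ be a
smooth conic disjoint from $C$, whose real locus is a small circle
$O_3$ far from the ovals. Let $X$ be the blow-up of $\P^3$ along
$C\cup C'$, and let $E'$ be the exceptional divisor over $C'$. Let
$\ell_i\subset X$ be the fibre over a point of $O_i$.

The three circles form a trivial link in $\R^3$. So there is a
diffeomorphism of $\P^3(\R)$ that exchanges $O_1$ with $O_3$ and
preserves $O_2$. It lifts to a diffeomorphism $f$ of $X(\R)$. The
class $f^*w_1(\O(E'))$ takes the value $1$ on $\ell_1(\R)$ and the
value $0$ on $\ell_2(\R)$.

Suppose that $f$ is homotopic to a regular map $a$. Then $a^*\O(E')$
extends to a line bundle $L$ on $X$, and $w_1(L)=f^*w_1(\O(E'))$. The
value of $w_1(L)$ on $\ell_i(\R)$ is $L\cdot\ell_i$ modulo $2$. But
$L\cdot\ell_1=L\cdot\ell_2$, because $C$ is irreducible. This is a
contradiction, so $f$ is not $m$-approximable for any $m$. The
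products $X\times\P^d$ give examples in every dimension greater than
three.

\begin{thebibliography}{KuM}

\bibitem[AL]{AL} E. Anders\'en, L. Lempert, \emph{On the group of
holomorphic automorphisms of $\C^n$}, Invent. Math. 110 (1992).

\bibitem[Ba1]{Ba1} J. Banecki, \emph{Relative Stone--Weierstrass
theorem for mappings between varieties}, arXiv:2408.09233.

\bibitem[Ba2]{Ba2} J. Banecki, \emph{Retract rational varieties are
uniformly retract rational}, arXiv:2411.17892.

\bibitem[Ba3]{Ba3} J. Banecki, \emph{Uniform rationality of products
with the plane}, arXiv:2508.07729.

\bibitem[BH]{BH} I. Biswas, J. Huisman, \emph{Rational real algebraic
models of topological surfaces}, Doc. Math. 12 (2007).

\bibitem[BK]{BK} J. Bochnak, W. Kucharz, \emph{On approximation of
maps into real algebraic homogeneous spaces}, with an appendix by
J. Koll\'ar, J. Math. Pures Appl. 161 (2022).

\bibitem[BB]{BB} F. Bogomolov, C. B\"ohning, \emph{On uniformly
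rational varieties}, arXiv:1307.0102.

\bibitem[FR]{FR} F. Forstneri\v c, J.-P. Rosay, \emph{Approximation
of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math.
112 (1993).

\bibitem[Gr]{Gr} M. Gromov, \emph{Oka's principle for holomorphic
sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

\bibitem[KM]{KM} J. Koll\'ar, F. Mangolte, \emph{Cremona
transformations and diffeomorphisms of surfaces}, Adv. Math. 222
(2009).

\bibitem[KuM]{KuM} K. Kuyumzhiyan, F. Mangolte, \emph{Infinitely
transitive actions on real affine suspensions}, J. Pure Appl. Algebra
216 (2012).

\bibitem[Lu]{Lu} A. M. Lukacki\u\i, \emph{The structure of Lie
algebras of spherical vector fields and the diffeomorphism groups of
$S^n$ and $RP^n$}, Sibirsk. Mat. Zh. 18 (1977).

\bibitem[MP]{MP} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem[Qu]{Qu} D. Quillen, \emph{Projective modules over polynomial
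rings}, Invent. Math. 36 (1976).

\end{thebibliography}

\end{document}
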